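\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{nntheorem}{Theorem}
\newtheorem*{nncorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Cinf}{C^\infty}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\KKS}{\mathrm{KKS}}
\newcommand{\Tp}{T_{\mathrm{poly}}}
\newcommand{\Dp}{D_{\mathrm{poly}}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\fT}{\mathfrak T}
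\newcommand{\fD}{\mathfrak D}
\newcommand{\Tred}{\mathrm T_\red}
\newcommand{\Dred}{\mathrm D_\red}
\newcommand{\hM}{\widehat M}
\newcommand{\ins}{\mathrm i_\bullet}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\argu}{\,\cdot\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hkr}{hkr}
\DeclareMathOperator{\pbw}{pbw}

\title{Poisson Reduction Commutes with\\ Kontsevich's Formality up to Homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Kontsevich's formality intertwines, up to homotopy, the reduction $L_\infty$-morphism for multivector fields of Esposito, Kraft and Schnitzer with its analogue for multidifferential operators. We first extend both reduction morphisms to all Lie group actions that are proper and locally free on a regular zero level of the momentum map. We then extend Kontsevich's formality to the equivariant complexes and compute it near the zero level by means of a product formula. As a consequence, deformation quantization commutes with Marsden--Weinstein reduction for arbitrary Poisson structures: the Kontsevich class of a reduced star product is the reduction of the equivariant Kontsevich class.
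\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to prove that deformation quantization commutes with Hamiltonian reduction for Poisson manifolds, and to do so at the level of $L_\infty$-morphisms. A deformation quantization \cite{BFFLS} of a manifold $M$ is a star product on $\Cinf(M)[[\hbar]]$. Kontsevich's formality $\Tp(M)\to\Dp(M)$, see \cite{K,Dol}, identifies equivalence classes of star products with equivalence classes of formal Poisson structures. The class attached to a star product is called its \emph{Kontsevich class}.

Let a Lie group $G$ act on $M$, let $J\colon M\to\g^*$ be equivariant with $0$ as a regular value, and put $C=J^{-1}(0)$ and $M_\red=C/G$. When the quotient is well behaved, invariant Poisson structures with momentum map $J$ descend to $M_\red$ \cite{MW}. So do \emph{equivariant star products}, i.e.\ invariant star products with a quantum momentum map deforming $J$ \cite{BHW,GW}. In the symplectic case the class of the reduced star product is known by work of Fedosov \cite{Fed}, Bordemann \cite{Bor} and Reichert \cite{Rei}, the last based on the classification in \cite{RW}. These results are phrased in terms of de Rham classes, which do not classify star products on a general Poisson manifold. Cattaneo and Felder \cite{CF} treat coisotropic submanifolds of Poisson manifolds by means of a formality for graded manifolds.

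Esposito, Kraft and Schnitzer proposed to treat all Poisson structures at once. Formal Poisson structures with momentum map, respectively equivariant star products, are the Maurer--Cartan elements of curved differential graded Lie algebras (DGLAs) that we denote by $\sT(M)$ and $\sD(M)$. The main theorem of \cite{EKS1} provides a curved $L_\infty$-morphism $\Tred\colon\sT(M)\to\Tp(M_\red)[[\hbar]]$ if the action is free on $C$ and proper on a neighbourhood of $C$. A quantum analogue $\Dred$ was constructed in \cite{EKS2}, where the question whether formality intertwines the two is left open. Esposito, Nest, Schnitzer and Tsygan \cite{ENST} have since obtained an equivariant formality $\sT(M)\to\sD(M)$ by operadic methods; see also the earlier note \cite{EdKS}. They too record the compatibility with reduction as an open question.

Our first result removes every assumption on the action away from $C$ and allows finite stabilizers, see Theorem~\ref{thm:red}.

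\begin{nntheorem}
Suppose that $G$ acts properly and locally freely on $C$. Then there are reduction $L_\infty$-morphisms $\Tred$ and $\Dred$ to the orbifold $M_\red$, and the homotopy class of $\Tred$ depends on no choices.
\end{nntheorem}

If $M$ has an invariant connection, we extend the Kontsevich--Dolgushev formality itself to a homotopy equivalence $F^\g\colon\sT(M)\to\sD(M)$, see Proposition~\ref{prop:Fg}. This does not need the flatness assumptions mentioned in \cite{EKS2}. The main result, Theorem~\ref{thm:main}, answers the question above.

\begin{nntheorem}
Suppose that $G$ acts properly and locally freely on $C$, and let $F_\red$ be the Kontsevich--Dolgushev formality of $M_\red$. If $M$ has an invariant connection, the diagram
\[
\begin{tikzcd}[column sep=large]
\sT(M)\arrow[r,"F^\g"]\arrow[d,"\Tred"'] & \sD(M)\arrow[d,"\Dred"]\\
\Tp(M_\red)[[\hbar]]\arrow[r,"F_\red"] & \Dp(M_\red)[[\hbar]]
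\end{tikzcd}
\]
commutes up to a homotopy defined over $\R[[\hbar]]$. Without the assumption on a connection, the same holds for the formal neighbourhood of $C$ in place of $M$.
\end{nntheorem}

The group need not be compact, connected or unimodular. Moreover, Kontsevich's formality may be replaced by any of its Grothendieck--Teichm\"uller twists (Remark~\ref{rem:grt}). We do not compare $F^\g$ with the formality of \cite{ENST}. On Maurer--Cartan elements we obtain Corollary~\ref{cor:classes}:

\begin{nncorollary}
The Kontsevich class of a reduced star product is the reduction of the equivariant Kontsevich class. In particular, reducing the Kontsevich quantization of a Hamiltonian Poisson manifold gives, up to equivalence, the Kontsevich quantization of its Marsden--Weinstein quotient.
\end{nncorollary}

The idea of the proof is that, formally around $C$, the manifold $M$ fibres over $M_\red$ with symplectic fibres modelled on $T^*G$. In the Fedosov resolution this fibration is gauge equivalent to a product with a symplectic vector space, and there Kontsevich's integrals factorize. The gauge transformation has a pole in $\hbar$. Homogeneity under the dilations of $\g^*$ shows that the final homotopy can be chosen without poles.

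Section~\ref{sec:prelim} fixes the conventions, and Section~\ref{sec:product} contains the product formula. The reduction morphisms are constructed in Section~\ref{sec:red}. In Section~\ref{sec:formality} we define $F^\g$ and find a normal form for its resolution along $C$. Section~\ref{sec:main} proves the main theorem and compares it with the usual reduction procedures. Appendix~\ref{app} proves a lemma on homotopy inverses.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{EKS1,KS} for $L_\infty$-morphisms and twisting, and we work over $\R$. A curved DGLA $(L,R,\D,[\argu,\argu])$ satisfies $\D^2=[R,\argu]$ and $\D R=0$. It is \emph{flat} if $R=0$. For $m\in L^1$, the twist $L^m$ has differential $\D_m=\D+[m,\argu]$ and curvature $R+\D m+\frac12[m,m]$. The element $m$ is \emph{Maurer--Cartan} if $L^m$ is flat. Whenever the series converge, $z\in L^0$ acts by
\begin{equation}\label{eq:gauge}
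e^z\acts m=m-\sum_{k\ge0}\frac{\ad_z^k}{(k+1)!}\,\D_mz ,
\end{equation}
and $\Ad(e^z)=e^{\ad_z}$ is an isomorphism $L^m\to L^{e^z\acts m}$. An $L_\infty$-morphism $F\colon L\to L'$ with Taylor coefficients $F_n$ yields the element $F(m)=\sum_n\frac1{n!}F_n(m,\dots,m)$ and the twisted morphism
\[
F^m\colon L^m\to L'^{F(m)},\qquad F^m_n=\sum_{k\ge0}\frac1{k!}F_{k+n}(m,\dots,m,\argu)\quad(n\ge1).
\]
We call $F$ \emph{strict} if $F_1$ is its only non-zero coefficient.

We say that $L$ is \emph{$\hbar$-adic} if every $L^k$ is a complete torsion-free $\R[[\hbar]]$-module, the operations are $\R[[\hbar]]$-linear, and $R\in\hbar L$. Morphisms of such algebras are $\R[[\hbar]]$-multilinear and may have a constant term $F_0\in\hbar L'^1$. This means that $(F_n)_{n\ge1}$ is a morphism $L\to L'^{F_0}$. For example, for $m\in\hbar L^1$ the \emph{shift} $L^m\to L$, $x\mapsto m+x$, is an isomorphism.

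A \emph{homotopy} is a morphism $L\to L'[t,\D t]$, where the polynomial forms are $\hbar$-adically completed. Its values at $t=0$ and $t=1$ are homotopic, and $\simeq$ denotes the equivalence relation so generated. It is compatible with composition. Homotopic morphisms induce the same map on gauge classes of Maurer--Cartan elements in $\hbar L^1$, see \cite{KS}. A morphism $F$ is a \emph{weak equivalence} if $F_1$ is a quasi-isomorphism modulo $\hbar$. For a strict morphism of flat $\hbar$-adic DGLAs this is the same as being a quasi-isomorphism.

\begin{lemma}\label{lem:inverse}
Every weak equivalence $F$ has a homotopy inverse $F^{-1}$. The same holds for quasi-isomorphisms of flat real DGLAs.
\end{lemma}

The proof is in Appendix~\ref{app}. We also explain there why constant terms can be removed from our final results.

Let $\Tp(M)$ be the multivector fields and $\Dp(M)$ the multidifferential operators of finite order vanishing on constants. Functions have degree $-1$, and the differential of $\Dp(M)$ is $[\mu,\argu]$, where $\mu$ is the pointwise product. Signs are as in \cite{EKS1,EKS2}: for a function $f$ we have
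\[
[X,f]=X(f),\qquad[\pi,f]=\{\argu,f\},\qquad[\star,f]=\argu\star f-f\star\argu .
\]
For $L\in\{\Tp,\Dp\}$ we regard $(\Sym\g^*\otimes L(M))^G$ as the equivariant polynomial maps $\g\to L(M)$, with $\g^*$ in degree $2$. Let $\lambda(\xi)=\xi_M$ be the fundamental vector fields. The curved DGLAs of \cite{EKS1,EKS2} are
\begin{align*}
\sT(M)&=\big((\Sym\g^*\otimes\Tp(M))^G[[\hbar]],\ \hbar\lambda,\ -[J,\argu],\ [\argu,\argu]\big),\\
\sD(M)&=\big((\Sym\g^*\otimes\Dp(M))^G[[\hbar]],\ \hbar\lambda,\ [\mu-J,\argu],\ [\argu,\argu]\big).
\end{align*}
The Maurer--Cartan elements in $\hbar\sT(M)$ have the form $\hbar\pi_\hbar-(J_\hbar-J)$, for an invariant formal Poisson structure $\pi_\hbar$ with momentum map $J_\hbar=J+O(\hbar)$. Those in $\hbar\sD(M)$ have the form $(\star-\mu)-(H-J)$, for an invariant star product $\star$ and an equivariant $H=J+O(\hbar)$ with $[\star,H_\xi]=\hbar\xi_M$.

The Hochschild--Kostant--Rosenberg map $\hkr\colon\Tp\to\Dp$ commutes with $[f,\argu]$ for functions $f$. We use that it has an equivariant chain homotopy inverse whenever there is an invariant connection. Indeed, the symbol calculus identifies $\Dp(M)$ with the sections of the cobar complex of $\Sym TM$, which contracts $\mathrm{GL}$-equivariantly onto $\Lambda TM$, compare \cite{DESW}.

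\section{A Product Formula for the Kontsevich Formality}\label{sec:product}

For a vector space $E$, let $\mathcal T(E)$ and $\mathcal D(E)$ be the multivector fields and multidifferential operators with formal power series coefficients. Kontsevich's formality $U\colon\mathcal T(E)\to\mathcal D(E)$ is a weighted sum over graphs with the following properties \cite[Sections 6 and 7]{K}:
\begin{itemize}
\item[(U1)] $U$ is $\mathrm{GL}(E)$-equivariant and $U_1=\hkr$.
\item[(U2)] For $n\ge2$, $U_n$ vanishes if all its arguments are vector fields.
\item[(U3)] For $n\ge2$, $U_n$ vanishes if one argument is a linear vector field.
\end{itemize}
We need one more property, a variant of the familiar multiplicativity of the weights. Let $E=Q\oplus W$, and let $\pi_0$ be a constant bivector on $W$ with Moyal product $\star_0$. Let $j_T\colon\mathcal T(Q)\to\mathcal T(E)$ be the inclusion, and define $j_D\colon\mathcal D(Q)\to\mathcal D(E)[[\hbar]]$ by
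\begin{equation}\label{eq:j}
j_D(\phi)(f_1w_1,\dots,f_mw_m)=\phi(f_1,\dots,f_m)\;w_1\star_0\dots\star_0w_m
\end{equation}
for functions $f_i$ on $Q$ and $w_i$ on $W$. The map $j_D$ preserves brackets and intertwines $[\mu,\argu]$ with $[\star_0,\argu]$. Its image commutes with all functions on $W$, because $\phi$ vanishes on constants.

\begin{proposition}\label{prop:product}
One has $U(\hbar\pi_0)=\star_0-\mu$ and $U_1^{\hbar\pi_0}(w)=w$ for functions $w$ on $W$. For $X_1,\dots,X_k\in\mathcal T(Q)$ with $k\ge1$ and functions $w_1,\dots,w_l$ on $W$,
\[
U^{\hbar\pi_0}_{k+l}(X_1,\dots,X_k,w_1,\dots,w_l)=
\begin{cases}j_D\big(U_k(X_1,\dots,X_k)\big)&\text{if }l=0,\\0&\text{if }l>0.\end{cases}
\]
\end{proposition}

\begin{proof}
Since $\pi_0$ is constant, no edge of a contributing graph ends at a vertex carrying $\pi_0$. The two edges leaving such a vertex have different targets. This gives $U_1^{\hbar\pi_0}(w)=w$, as the relevant graphs have no vertices on the real line.

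Now consider a graph with $k\ge1$ and with $n$ vertices carrying $\pi_0$. No edge joins a vertex $X_i$ to a vertex $\pi_0$ or $w_j$. Use the affine group to place the vertex $X_1$ at $\sqrt{-1}$ in the upper half plane $\mathbb H$. The positions of the $n+l$ vertices $\pi_0$ and $w_j$ enter only the $2n$ angle forms of the edges leaving the $\pi_0$'s. Hence the top degree form defining the weight vanishes if $l>0$.

If $l=0$, both edges of each $\pi_0$ end at points $t_a<t_b$ of the real line. We integrate over the position $z$ of this vertex first. By affine invariance of the angle function $\theta$, the integral $\int_{\mathbb H}\D\theta(z,t_a)\wedge\D\theta(z,t_b)$ does not depend on $t_a<t_b$. It is the integral which gives $U_1(\pi_0)=\frac12\{\argu,\argu\}$. No signs arise, since the form and the fibre are even. Thus every $\pi_0$ contributes the constant coefficient operator $\frac12\sum_{a<b}\pi_0^{(a,b)}$, where $\pi_0^{(a,b)}$ differentiates the arguments $a$ and $b$. What remains is the weight of the graph on the $X_i$. Summing over $n$ with the factors $\hbar^n/n!$ gives $\exp(\frac\hbar2\sum_{a<b}\pi_0^{(a,b)})$, which produces the iterated Moyal product in \eqref{eq:j}. The same computation with $k=0$ and two fixed real points gives $U(\hbar\pi_0)=\star_0-\mu$.
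\end{proof}

\begin{remark}[Other formalities]\label{rem:grt}
We shall only use that $U$ is a sum over graphs satisfying (U1)--(U3) and Proposition~\ref{prop:product}. Let $\Psi$ be the $L_\infty$-automorphism of $\mathcal T$ obtained by exponentiating a degree zero cocycle of Kontsevich's graph complex. For $n\ge2$, $\Psi_n$ is a sum over connected graphs with $n$ at least trivalent vertices and $2n-2>n$ edges. So $\Psi_n$ vanishes on $n$ vector fields, on $n$ functions, and as soon as one argument is a linear vector field or a constant bivector, compare \cite{Jost}. By connectedness it also vanishes on a mixture of arguments from $\mathcal T(Q)$ and $\mathcal T(W)$. Hence $U\circ\Psi$ has the same properties as $U$, and all our results hold for it. By \cite{DolStable,Wil} these morphisms represent all homotopy classes of stable formalities.
\end{remark}

\section{Reduction of Multivector Fields and Multidifferential Operators}\label{sec:red}

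From now on $0$ is a value and a regular value of $J$, and $G$ acts properly and locally freely on $C$. Then $C$ has an invariant metric and a principal connection $\omega=\sum_a\omega^ae_a$, where $(e_a)$ is a basis of $\g$. We write $V\subseteq TC$ for the tangent bundle of the orbits. If there are non-trivial stabilizers, objects on the orbifold $M_\red$ are compatible families of invariant objects on slices.

\subsection{Taylor Series Expansion around $C$}

Let $\hM$ be the formal neighbourhood of $C$, whose functions are the infinite jets along $C$ of functions on $M$. Taking jets gives strict morphisms $\sT(M)\to\sT(\hM)$ and $\sD(M)\to\sD(\hM)$.

\begin{lemma}\label{lem:tube}
There is an equivariant isomorphism of $\hM$ with the formal neighbourhood of $C\times\{0\}$ in $C\times\g^*$ under which $J$ becomes the projection to $\g^*$.
\end{lemma}

\begin{proof}
Let $Z_k\to C$ be the bundle whose fibre at $c$ consists of the $k$-jets at $0$ of local sections $\sigma$ of $J$ with $\sigma(0)=c$. Then $Z_0=C$, and $Z_{k+1}\to Z_k$ is an equivariant affine bundle. An equivariant section of $Z_k$ pulls it back to an equivariant affine bundle over $C$, which has an equivariant section by properness. By induction we get an equivariant family of infinite jets $\sigma_c$. The isomorphism is $(c,\alpha)\mapsto\sigma_c(\alpha)$.
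\end{proof}

\begin{example}
Let $\R$ act on $\R^2\setminus\{0\}$ by $(x,y)\mapsto(e^tx,e^{-t}y)$, with $J=xy$. The action is free and proper on $C$ and preserves the flat connection. It is proper on no invariant neighbourhood of $C$, since $(1,\varepsilon)$ and $(\varepsilon,1)$ lie in one orbit for all $\varepsilon>0$.
\end{example}

We fix such an isomorphism and write $\alpha_a=J_{e_a}$. For a section $v=\sum v^a(e_a)_C$ of $V$ put $\ell(v)=\sum v^a\alpha_a$. This identifies $C\times\g^*$ with $V^*$, and we let $\tilde v$ be the natural lift of $v$ to $V^*$. The cotangent bundles of the orbits are the symplectic leaves of a Poisson structure $\pi_\KKS$ on $V^*$, with
\[
[\pi_\KKS,\ell(v)]=\tilde v .
\]
Its quantization $\star_\KKS$ is obtained by pulling back the composition of differential operators on $C$ along the Poincar\'e--Birkhoff--Witt map
\[
\pbw(fJ_\xi^k)=f\,(-\hbar\xi_C)^k,\qquad f\in\Cinf(C),\ \xi\in\g .
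\]
This is an invariant differential star product with quantum momentum map $J$, see \cite{NW,EKS2}. Thus $\hbar\pi_\KKS\in\sT(\hM)$ and $\star_\KKS-\mu\in\sD(\hM)$ are Maurer--Cartan elements.

\subsection{The Cartan Models}

In this subsection $\star$ stands for $\star_\KKS$. The classical Cartan model is the one of \cite{EKS1}. We realize the quantum Cartan model of \cite{EKS2} as a complex of relative cochains in the sense of Hochschild \cite{Hoch}, which makes it a subalgebra.

\begin{definition}[Cartan models]
Let $\sT_\Cart$ consist of the $X\in\Tp(\hM)^G[[\hbar]]$ with $[J_\xi,X]=0$ for all $\xi\in\g$, with differential $[\hbar\pi_\KKS,\argu]$. Let $\sD_\Cart$ consist of the $\phi\in\Dp(\hM)^G[[\hbar]]$ such that, for all $\xi\in\g$,
\begin{equation}\label{eq:relative}
\begin{gathered}
\phi(\dots,b\star J_\xi,b',\dots)=\phi(\dots,b,J_\xi\star b',\dots),\\
\phi(J_\xi\star b,\dots)=J_\xi\star\phi(b,\dots),\qquad\phi(\dots,b\star J_\xi)=\phi(\dots,b)\star J_\xi ,
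\end{gathered}
\end{equation}
with differential $[\star,\argu]$.
\end{definition}

The identities \eqref{eq:relative} hold for $\star$ itself. They are stable under insertion of one cochain into another, since invariant functions commute with the $J_\xi$. As $\phi$ vanishes on constants, they also force $\phi$ to vanish when an argument equals $J_\xi$, so that $[J,\phi]=0$. Hence both Cartan models are flat DGLAs, and we have morphisms
\begin{align*}
\iota_T&\colon\sT_\Cart\to\sT(\hM),& X&\mapsto\hbar\pi_\KKS+X,\\
\iota_D&\colon\sD_\Cart\to\sD(\hM),& \phi&\mapsto(\star-\mu)+\phi .
\end{align*}

\begin{lemma}\label{lem:DCart}
Restricting the arguments to $\Cinf(C)$ identifies $\sD_\Cart$ with the power series in $\hbar$ of invariant multidifferential operators on $C$ with coefficients in $\Cinf(C)[[\alpha]]$. Modulo $\hbar$, $\sD_\Cart$ is the subcomplex of $\Dp(\hM)^G$ of operators without $\alpha$-derivatives.
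\end{lemma}

\begin{proof}
Let $\mathcal A=\Cinf(C)[\alpha,\hbar]$ and $\mathcal U=\R[\alpha,\hbar]$, both with the product $\star$. Then $\mathcal A=\Cinf(C)\otimes\mathcal U$ as a right $\mathcal U$-module, so that
\[
\mathcal A\otimes_{\mathcal U}\dots\otimes_{\mathcal U}\mathcal A=\Cinf(C)^{\otimes k}\otimes\mathcal U .
\]
Therefore a $k$-linear operator $\psi$ on $\Cinf(C)$ has a unique extension $\phi$ to $\mathcal A$ satisfying the first and the third identity in \eqref{eq:relative}. The second identity is equivalent to the $\g$-invariance of $\psi$. One computes $\phi$ by moving the factors $P\in\mathcal U$ to the right, using the Leibniz rule
\[
P\star f=\sum_I\frac1{I!}\,\big(\pbw(\alpha^I)f\big)\star\partial_\alpha^IP,\qquad f\in\Cinf(C).
\]
Since $\pbw(\alpha^I)=O(\hbar^{|I|})$, the extension is a series of multidifferential operators vanishing on constants. Its leading term is the $\R[\alpha]$-linear extension of the leading term of $\psi$. Finally, multidifferential operators on $\hM$ are determined by their values on $\mathcal A$.
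\end{proof}

\begin{proposition}\label{prop:iota}
The morphisms $\iota_T$ and $\iota_D$ are weak equivalences.
\end{proposition}

\begin{proof}
The argument for $\iota_T$ is that of \cite[Section 4.2]{EKS1}. The differential $[J,\argu]$ is the Koszul differential of $\Sym\g^*\otimes\Lambda\g^*$, where $\Lambda\g^*$ is generated by the $\partial/\partial\alpha_a$. It contracts equivariantly onto the part of degree zero. By Lemma~\ref{lem:DCart}, $\hkr$ maps the inclusion $\sT_\Cart/\hbar\subseteq\sT(\hM)/\hbar$ to the inclusion $\sD_\Cart/\hbar\subseteq\sD(\hM)/\hbar$. It is a quasi-isomorphism on the subcomplexes by the equivariant HKR theorem on $C$, with $\alpha$ as a parameter. It is one on the full complexes by the same theorem on $\hM$, after filtering by the degree in $\Sym\g^*$.
\end{proof}

Define $r\colon\sT_\Cart\to\Tp(M_\red)[[\hbar]]$ and $r\colon\sD_\Cart\to\Dp(M_\red)[[\hbar]]$ by
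\[
r(\phi)(f_1,\dots,f_k)=\phi(f_1,\dots,f_k)|_C ,
\]
where the $f_i$ are locally defined $\g$-invariant functions on $C$.

\begin{lemma}\label{lem:r}
Both maps $r$ are strict morphisms of DGLAs. For $\g$-invariant functions $b_i$ on $\hM$ and $\phi\in\sD_\Cart$ or $\phi=\star$, one has
\begin{equation}\label{eq:r}
\phi(b_1,\dots,b_k)|_C=r(\phi)(b_1|_C,\dots,b_k|_C).
\end{equation}
\end{lemma}

\begin{proof}
The classical $r$ restricts multivector fields tangent to $C$ and projects them, so it preserves brackets. It kills the image of the differential, which by \cite[Section 4.2]{EKS1} is, up to sign,
\begin{equation}\label{eq:del}
\hbar\sum_a(e_a)_C\wedge\partial_{\alpha_a},
\end{equation}
where $\partial_{\alpha_a}$ differentiates the coefficients.

For polynomial $b$ we have $b|_C=\pbw(b)(1)$. Hence $(b\star J_\xi)|_C=0$ for all $b$. Conversely, induction on the order in $\hbar$ shows that every function vanishing on $C$ has the form $\sum_ab^a\star\alpha_a$. If one of the $b_i$ has this form, then \eqref{eq:relative} moves $\alpha_a$ through the later, invariant arguments and out to the right. So the left side of \eqref{eq:r} depends only on the $b_i|_C$, which proves \eqref{eq:r}. It follows that $r$ preserves insertions. Since $r(\star)=\mu$, it also preserves the differential.
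\end{proof}

\subsection{The Reduction $L_\infty$-Morphisms}

We define
\begin{equation}\label{eq:defred}
\Tred=r\circ\iota_T^{-1},\qquad\Dred=r\circ\iota_D^{-1}
\end{equation}
on $\sT(\hM)$ and $\sD(\hM)$. We use the same names for their compositions with the Taylor expansions from $M$.

There is also an intrinsic description, in the spirit of \cite{CZ}. Let $N\subseteq\sT(\hM)$ consist of the elements whose image in $(\Sym\g^*\otimes\Gamma(\Lambda(TM|_C/V)))[[\hbar]]$ lies in $\Gamma(\Lambda(TC/V))[[\hbar]]$. This image is invariant, so it defines a map $r\colon N\to\Tp(M_\red)[[\hbar]]$, which extends the previous one.

\begin{theorem}\label{thm:red}
Let $G$ act properly and locally freely on $C$. Then \eqref{eq:defred} defines curved $L_\infty$-morphisms
\[
\Tred\colon\sT(M)\to\Tp(M_\red)[[\hbar]],\qquad\Dred\colon\sD(M)\to\Dp(M_\red)[[\hbar]] .
\]
On $\sT(\hM)$, the morphism $\Tred$ is characterized up to homotopy by $\Tred|_N\simeq r$. In particular its homotopy class depends on no choices. Under the hypotheses of \cite{EKS1} it is homotopic to the morphism constructed there.
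\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:inverse}, Proposition~\ref{prop:iota} and Lemma~\ref{lem:r}.

Take local coordinates $(y,q)$ on $C$ in which the orbits are $y=\mathrm{const}$, and put $p_a=\ell(\partial/\partial q^a)$. Let $I$ be the ideal of multivector fields generated by the $p_a$ and the $\partial/\partial q^a$. An element of $N$ is locally a multivector field in $y$ plus an element of $\Sym\g^*\otimes I$. The generators of $I$ commute with each other and with multivector fields in $y$, and $J$, $\lambda$ and $\pi_\KKS$ take values in $I$. So $N$ is a curved subalgebra and $r$ is a strict morphism on it.

Using $\omega$ to lift sections of $TC/V$, we see that $\sT(\hM)/N$ is the part of
\[
\big(\Sym\g^*\otimes\Lambda\g^*\otimes\Gamma(\Lambda(TC/V))\big)^G[[\hbar]]
\]
of positive degree in the first two factors. The Koszul homotopy contracts it. Hence the inclusion of $N$ is a weak equivalence, and $r$ has an extension $\bar r$ to $\sT(\hM)$ up to homotopy, unique up to homotopy. Since $\iota_T$ factors through $N$, we get $\bar r\iota_T\simeq r$, that is, $\bar r\simeq\Tred$.

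The morphism of \cite[Theorem 5.1]{EKS1} is $r\circ P$, where $P$ is a quasi-inverse of the inclusion of $\sT_\Cart$, twisted by $-\hbar\pi_\KKS$. This is a choice of $\iota_T^{-1}$.
\end{proof}

\begin{remark}
The morphism $\Dred$ of \cite{EKS2} comes from homotopy transfer along a contraction whose terms either lower the degree in $\Sym\g^*$ or insert some $\alpha_a$ as an argument. This contraction annihilates $\sD_\Cart$, so the resulting morphism restricts to $r$ there and represents the class \eqref{eq:defred}. We shall only use the definition \eqref{eq:defred}.
\end{remark}

\subsection{Weights}

We give $\hbar$ and the $\alpha_a$ \emph{weight} $1$, and we give the $\partial/\partial\alpha_a$ and the generators of $\Sym\g^*$ weight $-1$. Then $J$, $\hbar\lambda$, $\hbar\pi_\KKS$ and $\star_\KKS$ have weight zero, and $r$ preserves weights.

Let $L$ be a Cartan model, or one of the resolutions along $C$ in Section~\ref{sec:normal}. In the coefficient of each power of $\hbar$ in an element of $L$, the weights are bounded below. All our operations can therefore be computed weight by weight. We write $L_w$ for the part of weight $w$ and $L_{\ge0}$ for the elements without components of negative weight. The real Lie algebra
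\[
L^\circ=\bigcup_w\hbar^{-w}L_w
\]
is the weight zero part of $L[\hbar^{-1}]$. Decomposition into weights gives a natural $\R[[\hbar]]$-linear strict morphism
\begin{equation}\label{eq:rees}
L_{\ge0}\longrightarrow\prod_{w\ge0}\hbar^wL^\circ=L^\circ[[\hbar]] .
\end{equation}
The Cartan models have no negative weights; for $\sD_\Cart$ this follows from Lemma~\ref{lem:DCart}.

\begin{proposition}\label{prop:rqis}
The maps $r\colon\sT_\Cart^\circ\to\Tp(M_\red)$ and $r\colon\sD_\Cart^\circ\to\Dp(M_\red)$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
We have $\sT_\Cart^\circ=\bigoplus_{k\ge0}\hbar^{-k}(\Sym^k\g\otimes\Tp(C))^G$. As in \cite{EKS1}, the commutator of \eqref{eq:del} with $\hbar^{-1}\sum_a\alpha_a\,\mathrm i(\omega^a)$ is multiplication by $k$ plus the vertical degree. This is invertible on $\ker r$, and $r$ is onto, which proves the first claim.

Filter $\sD_\Cart^\circ$ by the order of the pole in $\hbar$. The filtration starts at order $0$ and is exhaustive, so its spectral sequence converges. By Lemma~\ref{lem:DCart} and the equivariant HKR theorem, the first page is $\sT_\Cart^\circ$. The differential on this page is induced by the bracket with the first order term of $\star_\KKS$. The class of a Hochschild cocycle is its antisymmetrization, both in $\sD_\Cart/\hbar$ and in $\Dp(\hM)$, and the Gerstenhaber bracket induces the Schouten bracket. Hence this differential is $[\hbar\pi_\KKS,\argu]$. Place $\Dp(M_\red)$ in order $0$. By the first claim, $r$ is an isomorphism on the second page.
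\end{proof}

\section{The Equivariant Formality}\label{sec:formality}

\subsection{The Cartan Model of the Fedosov Resolution}

We combine Dolgushev's resolution \cite{Dol} with the equivariant curvature of a connection \cite[Section 7.1]{BGV}. Let $(Y,X)$ be either $(\hM,C)$, or $(M,M)$ if $M$ has an invariant connection. Put $E=TM|_X$ and choose an invariant connection $\nabla$ on $E$. We view its curvature $R^\nabla$ and its moment $\rho(\xi)=\mathcal L_\xi-\nabla_{\xi_X}$ as taking values in linear vector fields on the fibres. Set
\[
\fT=\big(\Sym\g^*\otimes\Omega(X,\mathcal T(E))\big)^G[[\hbar]],\qquad
\fD=\big(\Sym\g^*\otimes\Omega(X,\mathcal D(E))\big)^G[[\hbar]],
\]
and $(\ins x)(\xi)=\mathrm i_{\xi_X}x(\xi)$. We call the degree in $\Sym\g^*\otimes\Omega(X)$ the \emph{Cartan degree}. It is bounded in each total degree.

Equivariance gives $\mathcal L_\xi x(\xi)=0$, and hence $[\nabla,\ins]=-[\rho,\argu]$. So $\fT$ and $\fD$ are curved DGLAs with curvature $R^\nabla+\hbar\rho$ and differentials $\nabla-\hbar\ins$ and $\nabla-\hbar\ins+[\mu,\argu]$. Since the curvature is linear, (U1) and (U3) show that the fibrewise formality is a curved $L_\infty$-morphism $U\colon\fT\to\fD$. We may twist it by any element of $\fT[\hbar^{-1}]^1$ whose component of Cartan degree zero lies in $\hbar\fT$, because the other components can be inserted only boundedly often.

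\emph{Formal coordinates} are a smooth equivariant family of infinite jets of maps $\varphi_x\colon(E_x,0)\to(M,x)$, $x\in X$, with derivative the identity. An example is the exponential map of an invariant connection. Let $\tau=\varphi^*$ be the Taylor expansion. There is a unique invariant $A\in\Omega^1(X,\mathcal T^0(E))$ with $(\nabla+[A,\argu])\circ\tau=0$. The connection $\nabla+[A,\argu]$ is the canonical flat connection on jets. Its flatness and the equivariance of $\tau$ read
\begin{equation}\label{eq:A}
R^\nabla+\nabla A+\tfrac12[A,A]=0,\qquad\tau\lambda=\rho-\ins A .
\end{equation}
We write $J$ for $\tau J$. By \eqref{eq:A}, the twists by $A-J$ have curvature $\hbar\tau\lambda$, and we have strict morphisms
\begin{equation}\label{eq:tau}
\tau\colon\sT(Y)\to\fT^{A-J},\qquad\tau\colon\sD(Y)\to\fD^{A-J}.
\end{equation}

These are weak equivalences. Indeed, by \cite{Dol} the forms with values in $\mathcal T(E)$ or $\mathcal D(E)$, with differential $\nabla+[A,\argu]$, contract equivariantly onto the image of $\tau$. For $Y=\hM$ one applies this contraction on $C$, with the $\alpha_a$ and their derivatives as parameters. Modulo $\hbar$, the targets in \eqref{eq:tau} are thus total complexes of double complexes whose rows resolve the sources.

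We have $U(A-J)=A-J$. The higher terms without $J$ vanish by (U2), and those containing $J$ would have operator degree less than $-1$. We may therefore define
\[
F^\g=\tau^{-1}\circ U^{A-J}\circ\tau\colon\sT(Y)\longrightarrow\sD(Y).
\]

\begin{proposition}\label{prop:Fg}
The morphism $F^\g$ is a weak equivalence, and its homotopy class does not depend on $\nabla$ and $\varphi$. Up to homotopy, it commutes with the Taylor expansion from $M$ to $\hM$, and evaluation at $0\in\g$ intertwines it with Dolgushev's invariant formality.
\end{proposition}

\begin{proof}
The map $U_1^{A-J}$ is the fibrewise $\hkr$ plus terms raising the Cartan degree, so it is a quasi-isomorphism modulo $\hbar$. A change of $\nabla$ changes $A$ by a form with linear values. This affects neither the twisted algebras nor, by (U3), the twisted morphism.

Two systems of formal coordinates are joined by $\varphi^t=\varphi^0\circ((1-t)\id+t(\varphi^0)^{-1}\varphi^1)$. Repeat the construction over the base $X\times[0,1]$. The maps \eqref{eq:tau} remain weak equivalences, by the Poincar\'e lemma in $t$ for the pulled back jet bundles. Restriction to $t=0$ and $t=1$ shows that the resulting morphism is homotopic to those defined by $\varphi^0$ and by $\varphi^1$. For the invariant formality, independence of the connection is due to \cite{KS}.

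Pull-back of forms from $M$ to $C$ commutes with $\tau$ and $U^{A-J}$. Evaluation at $0\in\g$ turns these maps into the maps $\tau$ and $U^A$ of \cite{Dol}. This proves the last assertion.
\end{proof}

For the trivial group, and without $\hbar$, the construction is Dolgushev's. It is natural in the connection and so applies to orbifolds. For $M_\red$ we use the exponential map of a torsion-free connection $\nabla_\red$, and we denote the resulting objects by $A_\red$, $\tau_\red$ and $F_\red$.

\subsection{A Normal Form along $C$}\label{sec:normal}

Now let $(Y,X)=(\hM,C)$. With $Q=TC/V$ and $W=\g\oplus\g^*$, the connection $\omega$ gives $E=Q\oplus W$. Let $\nabla$ be the sum of the pull-back of $\nabla_\red$ and the trivial connection. For $y\in Q_c$ let $s_c(y)$ be the end point of the horizontal lift through $c$ of the geodesic with initial velocity $y$. We use the coordinates
\[
(y,q)\mapsto\exp(q)\cdot s_c(y),\qquad y\in Q_c,\ q\in\g,
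\]
on $C$, together with $p_a=\ell(\partial/\partial q^a)$. These are formal coordinates in the above sense. If $p$ is given weight $1$, then $\tau$ preserves weights, and so does $U$ by (U1).

In these coordinates $\xi_C$ is the right invariant vector field $\xi^R$ in the variable $q$. Hence $J_\xi=\ell(\xi^R)$ and $\star_\KKS$ involve only $(q,p)$ and do not depend on $c$. The bivector $\pi_\KKS$ becomes the constant bivector $\pi_0$ with $\{q^a,p_b\}=\delta^a_b$. The moment $\rho(\xi)$ is the lift of the linear vector field $\rho_0(\xi)\colon q\mapsto[\xi,q]$, and we put $\nu=\ell(\rho_0)$. We have the Maurer--Cartan elements of weight zero
\[
m_1=A+\hbar\pi_0-J\in\fT,\qquad n_1=A+(\star_\KKS-\mu)-J\in\fD .
\]
We want to compare them with
\[
m_0=A_\red+\hbar\pi_0-\nu,\qquad n_0=A_\red+(\star_0-\mu)-\nu ,
\]
where $A_\red$ is pulled back to $C$.

An element of degree $0$ in $\fD^\circ$ is the sum of an operator valued $0$-form and a function valued $1$-form. Let $\mathfrak k$ be the Lie algebra of those whose $0$-form component lies in $\hbar\fD$. The $1$-forms, which may have poles in $\hbar$, form an abelian ideal $\mathfrak k_1$. Since $1$-forms act nilpotently, the Baker--Campbell--Hausdorff series and \eqref{eq:gauge} converge. We obtain a group $K=\exp\mathfrak k$ of gauge transformations of $\fD^\circ$.

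\begin{proposition}\label{prop:normal}
One has $A=A_\red+\tilde a$, where $a$ is a $1$-form with values in vector fields in the $q$-direction which commute with all $\xi^R$. Put $h=-\hbar^{-1}\ell(a)$. Then
\[
e^h\acts m_1=m_0\qquad\text{and}\qquad\kappa\acts n_1=n_0,\quad\text{where }\kappa=e^\beta e^se^h\in K .
\]
Here $e^s$ is an equivalence from $\star_\KKS$ to $\star_0$ acting only on $(q,p)$, and $\beta$ is a scalar $1$-form, so that $\Ad(e^\beta)=\id$.
\end{proposition}

\begin{proof}
On functions from $M_\red$ we have $\tau=\tau_\red$, so $A-A_\red$ kills $y$. Taylor expansions of functions on $C$ do not depend on $p$, so $A-A_\red$ preserves the functions of $(y,q)$. Let $a$ be its restriction to them. Since $\tau J_\xi$ and $\tau\xi_M$ are $\nabla$-parallel, $A-A_\red$ kills $J_\xi$, and $a$ commutes with $\xi^R$. Thus $A-A_\red$ and $\tilde a$ agree on the coordinates $(y,q,\alpha)$. The second equation in \eqref{eq:A} now gives
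\[
J+\ell(\ins a)=\nu .
\]

By the Koszul sign rule, $[\hbar\pi_0,h]=\tilde a$. Therefore
\begin{equation}\label{eq:dh}
\D_{m_1}h=\tilde a+\ell(\ins a)+\nabla h+[A,h].
\end{equation}
Since functions commute, \eqref{eq:gauge} gives $e^h\acts m_1=m_0-f$ with $f=\nabla h+[A,h]+\frac12[h,\tilde a]$. This is a $2$-form with values in functions linear in $p$. Consider the component in $\Omega^2(C,\mathcal T^0(E))$ of the Maurer--Cartan equation for $m_0-f$. By \eqref{eq:A} for $A_\red$, it reduces to $[\pi_0,f]=0$. So $f$ does not depend on $p$, and hence $f=0$.

If a vector field $v$ in the $q$-direction commutes with all $\xi^R$, the formula for $\pbw$ shows that $[\star_\KKS,\ell(v)]=\hbar\tilde v$. Hence $\D_{n_1}h$ is also given by \eqref{eq:dh}, and the same computation yields
\[
e^h\acts n_1=A_\red+(\star_\KKS-\mu)-\nu .
\]
Let $S$ send a function $b$ to the Weyl symbol of $\pbw(b)$, where $p_a$ is quantized as $-\hbar\,\partial/\partial q^a$. It intertwines $\star_\KKS$ and $\star_0$, has weight zero, and is equivariant under the adjoint action. The standard ordered symbol of $\pbw(e^{J_\xi})$ is
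\[
\exp\big(-\hbar^{-1}\langle p,\log(e^{-\hbar\xi}e^q)-q\rangle\big)=e^{J_\xi}(1+O(\hbar)),
\]
where each coefficient of the last factor is polynomial in $\xi$. The passage to Weyl symbols is a series of constant coefficient operators. So $S=e^s$ with $s\in\mathfrak k$.

The Weyl symbol of $-\hbar v$ is $\ell(v)+\frac\hbar2\operatorname{div}v$. Thus $S\nu=\nu+\frac\hbar2\chi$ with $\chi(\xi)=\tr\ad_\xi$, and
\[
e^se^h\acts n_1=n_0-\tfrac\hbar2\chi .
\]
To remove the modular character $\chi$, take an invariant metric on $C$ and put
\[
u=-\tfrac12\log\det\big(\langle(e_a)_C,(e_b)_C\rangle\big)_{a,b}.
\]
Then $u(gc)=u(c)+\log|\det\Ad_g|$. So $\beta=\frac12\D u$ is closed and invariant with $\ins\beta=\frac12\chi$, and $e^\beta$ acts by adding $\frac\hbar2\chi$.
\end{proof}

Let $\fT_\red$ and $\fD_\red$ be the algebras obtained by using $Q$ in place of $E$ and twisting by $A_\red$. They are flat. We regard $\tau_\red$ as a map into them, by pulling back forms to $C$. By the definition of $F_\red$ we have, in weight zero,
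\begin{equation}\label{eq:Fred}
U^{A_\red}\circ\tau_\red\simeq\tau_\red\circ F_\red .
\end{equation}
The maps of Section~\ref{sec:product} give strict morphisms $j_T\colon\fT_\red\to\fT^{m_0}$ and $j_D\colon\fD_\red\to\fD^{n_0}$.

\begin{corollary}\label{cor:square}
One has $U(m_0)=n_0$ and $U^{m_0}\circ j_T=j_D\circ U^{A_\red}$.
\end{corollary}

\begin{proof}
The form $A_\red$ takes values in $\mathcal T(Q)$, and $\nu$ takes values in functions on $W$. So the second identity is Proposition~\ref{prop:product}. By the same proposition, the terms of $U(m_0)$ containing $A_\red$ add up to $j_D(U(A_\red))=A_\red$. The others add up to $\star_0-\mu-\nu$, since terms containing $\nu$ twice vanish for degree reasons.
\end{proof}

\section{The Reduction $L_\infty$-Morphisms and the Formality}\label{sec:main}

\subsection{Comparison in Weight Zero}

We keep the notation of Section~\ref{sec:normal}. By Proposition~\ref{prop:iota} and \eqref{eq:tau}, the strict morphism
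\begin{equation}\label{eq:tauCart}
\tau\colon\sD_\Cart\longrightarrow\fD^{n_1}
\end{equation}
is a weak equivalence of flat DGLAs. The parts of a given weight, and the parts of non-negative weight, are direct summands of these complexes. So $\tau$ is a quasi-isomorphism on them, and in the direct limit also from $\sD_\Cart^\circ$ to $(\fD^{n_1})^\circ$.

\begin{lemma}\label{lem:gamma}
There is $\gamma\in\exp(\hbar\fD^0)$ of weight zero with $\gamma\acts U(m_1)=n_1$. In particular $\gamma\in K$.
\end{lemma}

\begin{proof}
Both $U(m_1)$ and $n_1$ are Maurer--Cartan elements of weight zero and equal $A-J$ modulo $\hbar$. Suppose that $n_1+\hbar^kx+O(\hbar^{k+1})$ is such an element, with $k\ge1$. Then $x$ is a cocycle of weight $-k$ in $\fD^{n_1}/\hbar$. Since $\sD_\Cart/\hbar$ has no negative weights, $x$ is the differential of some $z$ of weight $-k$. Acting by $\exp(\hbar^kz)$ removes $x$. We conclude by induction on $k$.
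\end{proof}

We obtain a weight preserving $L_\infty$-morphism
\begin{equation}\label{eq:Phi}
\Phi=\Ad(\gamma)\circ U^{m_1}\circ\tau\colon\sT_\Cart\longrightarrow\fD^{n_1}.
\end{equation}
In the rest of this subsection, all morphisms and homotopies are taken between the real DGLAs $L^\circ$. We may use homotopies with values in the completed path algebra $(L[t,\D t])^\circ$. Indeed, its two evaluation maps are homotopic, because both are left inverse to the inclusion of the constants, which is a quasi-isomorphism.

\begin{lemma}\label{lem:vertical}
One has
\[
\Ad(e^h)\circ\tau\simeq j_T\circ\tau_\red\circ r\ \text{ on }\sT_\Cart^\circ,\qquad
\Ad(\kappa)\circ\tau\simeq j_D\circ\tau_\red\circ r\ \text{ on }\sD_\Cart^\circ .
\]
Moreover, $j_D\circ\tau_\red\colon\Dp(M_\red)\to(\fD^{n_0})^\circ$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Each formal fibre of $E$ is the formal neighbourhood of $(0,e,0)$ in $Q_c\times G\times\g^*$. It therefore has its own Cartan model, defined with invariance under the vector fields $\tau\xi_M$. Let $\fD_\Cart\subseteq\fD$ be the forms with values in these fibrewise Cartan models. By Proposition~\ref{prop:normal}, $A$ and $h$ lie in $\fD_\Cart^\circ$, with $r(A)=A_\red$ and $r(h)=0$. Also $J$ commutes with $\fD_\Cart$. So $\fD_\Cart^\circ$ is a sub-DGLA of $(\fD^{n_1})^\circ$, and Lemma~\ref{lem:r}, applied fibrewise, gives a strict morphism
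\[
r\colon\fD_\Cart^\circ\longrightarrow\fD_\red^\circ .
\]

This is a quasi-isomorphism. To see this, filter by the Cartan degree, which leaves only the fibrewise differential $[\star_\KKS,\argu]$. Then apply the proof of Proposition~\ref{prop:rqis} in the fibres. The two contractions used there can be built from the flat connection of $Q_c$, the bi-invariant torsion-free connection of $G$ and the trivial principal connection. They are then equivariant under $\mathrm{GL}(Q_c)$ and under conjugation by $G$, so they act on equivariant forms.

The operator $\Ad(e^{-s})j_D(\phi)$ is given by \eqref{eq:j} with $\star_\KKS$ in place of $\star_0$. It lies in the fibrewise Cartan model and is mapped to $\phi$ by $r$. Hence the strict morphism
\[
j'=\Ad(\kappa)^{-1}j_D=\Ad(e^{-h})\Ad(e^{-s})j_D
\]
takes values in $\fD_\Cart^\circ$ and satisfies $rj'=\id$. The map $\tau$ also takes $\sD_\Cart^\circ$ into $\fD_\Cart^\circ$, and
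\[
r\circ\tau=\tau_\red\circ r=r\circ(j'\tau_\red r).
\]
Cancelling the quasi-isomorphism $r$ on the left gives $\tau\simeq j'\tau_\red r$, which is the second homotopy. The first is proved in the same way, with $\hbar\pi_0$ for $\star_\KKS$ and $\Ad(e^{-h})j_T$ for $j'$. The last assertion follows from the second homotopy, since $\tau$ and $r$ are quasi-isomorphisms on $\sD_\Cart^\circ$.
\end{proof}

The next lemma is a case of the principle, due to Kraft and Schnitzer \cite{KS}, that twists by gauge equivalent elements are homotopic. We include the proof because $h$ has a pole.

\begin{lemma}\label{lem:twist}
There is $\kappa'\in K$ with $\kappa'\acts U(m_1)=n_0$ and $\Ad(\kappa')\circ U^{m_1}\simeq U^{m_0}\circ\Ad(e^h)$.
\end{lemma}

\begin{proof}
In the path algebra, consider the Maurer--Cartan element $\mathbf m=e^{th}\acts m_1=m(t)-\D t\,h$, and write $U(\mathbf m)=U(m(t))-\D t\,z(t)$. Every term of $z(t)$ contains $h$ and so has positive form degree. Thus $z(t)\in\mathfrak k_1$. Put $Z(t)=\int_0^tz$. Since $\mathfrak k_1$ is abelian, the Maurer--Cartan element $e^{-Z(t)}\acts U(\mathbf m)$ has no $\D t$-component. It is therefore constant, equal to $U(m_1)$. By Corollary~\ref{cor:square}, $\kappa'=e^{Z(1)}$ maps $U(m_1)$ to $n_0$. Finally, $\Ad(e^{-Z(t)})\circ U^{\mathbf m}\circ\Ad(e^{th})$ is a homotopy from $U^{m_1}$ to $\Ad(\kappa')^{-1}\circ U^{m_0}\circ\Ad(e^h)$.
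\end{proof}

We now have two gauge transformations from $U(m_1)$ to $n_0$, namely $\kappa\gamma$ and $\kappa'$. The following rigidity statement makes it unnecessary to compute either of them.

\begin{lemma}\label{lem:rigid}
If $e^z\in K$ fixes $n_0$, then $\Ad(e^z)\simeq\id$ on $(\fD^{n_0})^\circ$.
\end{lemma}

\begin{proof}
The series in $\ad_z$ in \eqref{eq:gauge} is invertible, so $\D_{n_0}z=0$. The cohomology of $\Dp(M_\red)$ in degree $0$ consists of the vector fields. By Lemma~\ref{lem:vertical} we can therefore write
\[
z=j_D\tau_\red(Z)+\D_{n_0}w ,
\]
with a vector field $Z$ on $M_\red$ and a function valued $0$-form $w$. Apply the $0$-form component of this equation to a function $f(y)$. On the left we get a function of weight zero which is divisible by $\hbar$, hence $0$. The term containing $w$ gives $0$, because $f$ is central for $\star_0$. So $\tau_\red(Z)f=0$ for all $f$, which means $Z=0$.

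It follows that $tz+\D t\,w$ is the differential of $tw$ in the path algebra. Its adjoint action is thus a derivation commuting with the differential, and $\exp(\ad(tz+\D t\,w))$ is the desired homotopy.
\end{proof}

\begin{proposition}\label{prop:Theta}
There is an $L_\infty$-morphism $\Theta\colon(\fD^{n_1})^\circ\to\Dp(M_\red)$ with
\[
\Theta\circ\tau\simeq r\ \text{ on }\sD_\Cart^\circ,\qquad
\Theta\circ\Phi\simeq F_\red\circ r\ \text{ on }\sT_\Cart^\circ .
\]
\end{proposition}

\begin{proof}
Put $\Theta=(j_D\tau_\red)^{-1}\circ\Ad(\kappa)$. The first homotopy follows from Lemma~\ref{lem:vertical}. For the second, note that $\kappa\gamma\kappa'^{-1}\in K$ fixes $n_0$. Hence
\begin{align*}
\Ad(\kappa)\circ\Phi
&\simeq\Ad(\kappa')\circ U^{m_1}\circ\tau&&\text{by Lemma~\ref{lem:rigid}}\\
&\simeq U^{m_0}\circ\Ad(e^h)\circ\tau&&\text{by Lemma~\ref{lem:twist}}\\
&\simeq U^{m_0}\circ j_T\circ\tau_\red\circ r&&\text{by Lemma~\ref{lem:vertical}}\\
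&=j_D\circ U^{A_\red}\circ\tau_\red\circ r&&\text{by Corollary~\ref{cor:square}}\\
&\simeq j_D\circ\tau_\red\circ F_\red\circ r&&\text{by \eqref{eq:Fred}.}\qedhere
\end{align*}
\end{proof}

\subsection{Formality Commutes with Reduction}

It remains to return from the real DGLAs $L^\circ$ to power series in $\hbar$.

\begin{theorem}\label{thm:main}
Let a Lie group $G$ act on $M$, let $J\colon M\to\g^*$ be equivariant with $0$ as a value and regular value, and let the action on $C=J^{-1}(0)$ be proper and locally free. Then
\[
\Dred\circ F^\g\simeq F_\red\circ\Tred
\]
as curved $L_\infty$-morphisms $\sT(\hM)\to\Dp(M_\red)[[\hbar]]$ over $\R[[\hbar]]$. If $M$ has an invariant connection, the same holds on $\sT(M)$.
\end{theorem}

\begin{proof}
The DGLA $\fD^{n_1}_{\ge0}$ is a closed submodule of $\fD$ in each degree, so it is $\hbar$-adic. Since the Cartan models have no negative weights, both \eqref{eq:tauCart} and \eqref{eq:Phi} take values in it. The map $\tau\colon\sD_\Cart\to\fD^{n_1}_{\ge0}$ is a quasi-isomorphism, hence a weak equivalence. By Lemma~\ref{lem:inverse} there is a morphism $\Phi'\colon\sT_\Cart\to\sD_\Cart$ with $\tau\Phi'\simeq\Phi$ as morphisms into $\fD^{n_1}_{\ge0}$.

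Extend $\Theta$ and the homotopies of Proposition~\ref{prop:Theta} to power series in $\hbar$, and precompose them with the natural maps \eqref{eq:rees}. We obtain a morphism $\Theta\colon\fD^{n_1}_{\ge0}\to\Dp(M_\red)[[\hbar]]$ with $\Theta\tau\simeq r$ on $\sD_\Cart$ and $\Theta\Phi\simeq F_\red r$ on $\sT_\Cart$, now over $\R[[\hbar]]$. Consequently
\begin{equation}\label{eq:final}
r\Phi'\simeq\Theta\tau\Phi'\simeq\Theta\Phi\simeq F_\red\,r .
\end{equation}

By definition of $F^\g$, the morphism $\tau F^\g\iota_T$ is homotopic to $U^{A-J}\tau\iota_T$, which is given by
\[
X\longmapsto U(m_1+\tau X)-(A-J).
\]
The gauge action of $\gamma\in\exp(\hbar\fD^0)$ is an affine automorphism of $\fD^{A-J}$ homotopic to the identity. It turns the last morphism into $\sigma\Phi$, where $\sigma\colon\fD^{n_1}\to\fD^{A-J}$ is the shift. Since $\sigma\tau=\tau\iota_D$ on $\sD_\Cart$, we find
\[
\tau F^\g\iota_T\simeq\sigma\Phi\simeq\sigma\tau\Phi'=\tau\iota_D\Phi' .
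\]
Cancelling the weak equivalence $\tau$ gives $F^\g\iota_T\simeq\iota_D\Phi'$. With \eqref{eq:defred} and \eqref{eq:final} we get
\[
\Dred F^\g\iota_T\simeq r\Phi'\simeq F_\red\,r\simeq F_\red\Tred\iota_T .
\]
Cancelling $\iota_T$ proves the theorem on $\hM$. The statement on $M$ follows from Proposition~\ref{prop:Fg}.
\end{proof}

Since $F^\g$ is a homotopy equivalence on $\hM$, the theorem also shows that the homotopy class of $\Dred$ does not depend on the choice made in Lemma~\ref{lem:tube}.

\subsection{Comparison of the Reduction Procedures}

Finally, we translate the theorem into a statement about star products. Let $(\star,H)$ be an equivariant star product with $H=J+O(\hbar)$. Let $\boldsymbol\iota^*$ be the projection of $\Cinf(\hM)[[\hbar]]$ onto $\Cinf(C)[[\hbar]]$ along the left ideal generated by the $H_\xi$. The reduced star product is
\[
f\star_\red f'=\boldsymbol\iota^*(f\star f')
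\]
for invariant functions $f,f'$ on $C$. This is the construction of \cite{BHW,GW}, without a modular shift of $H$. Using the ordinary ideal generated by $J_\hbar$, one reduces a pair $(\pi_\hbar,J_\hbar)$ to a formal Poisson structure $\pi_\red$ in the same way \cite[Appendix A]{EKS1}. The next lemma extends the comparison theorems of \cite{EKS1,EKS2} to our setting.

\begin{lemma}\label{lem:MC}
On equivalence classes of Maurer--Cartan elements, $\Dred$ maps $(\star,H)$ to $\star_\red$, and $\Tred$ maps $(\pi_\hbar,J_\hbar)$ to $\pi_\red$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:iota} there is an invariant equivalence $T$ on $\hM$ from $(\star,H)$ to $(\star_\KKS+\phi,J)$, with $\phi\in\hbar\sD_\Cart^1$. The image of this class under $\Dred$ is the class of $\mu+r(\phi)$. Since $\phi(\argu,J_\xi)=0$, the left ideal generated by the $J_\xi$ for $\star_\KKS+\phi$ is the vanishing ideal of $C$, as in the proof of Lemma~\ref{lem:r}. Its preimage under $T$ is the left ideal of $(\star,H)$. This shows that $\boldsymbol\iota^*$ is well defined and that $(T\boldsymbol\iota^*b)|_C=(Tb)|_C$ for all $b$. By \eqref{eq:r}, the map $f\mapsto(Tf)|_C$ is then an equivalence from $\star_\red$ to $\mu+r(\phi)$. The classical case is identical, with $\sT_\Cart$ and the ordinary ideal.
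\end{proof}

If $M$ has an invariant connection, $F^\g$ induces a bijection between the equivalence classes of pairs $(\pi_\hbar,J_\hbar)$ and those of pairs $(\star,H)$. We call the class corresponding to $(\star,H)$ its \emph{equivariant Kontsevich class}. By Proposition~\ref{prop:Fg}, forgetting the momentum map gives the usual invariant Kontsevich class of $\star$.

\begin{corollary}\label{cor:classes}
In the setting of Theorem~\ref{thm:main}, suppose that $M$ has an invariant connection. If $(\star,H)$ has equivariant Kontsevich class $[(\pi_\hbar,J_\hbar)]$, then $\star_\red$ has Kontsevich class $[\pi_\red]$. In particular, if $\pi$ is an invariant Poisson structure with momentum map $J$ and $(\star,H)$ is its quantization by $F^\g$, then $\star_\red$ is equivalent to the Kontsevich star product of the Marsden--Weinstein quotient.
\end{corollary}

\begin{proof}
Homotopic morphisms agree on equivalence classes of Maurer--Cartan elements. Apply this to Theorem~\ref{thm:main} and use Lemma~\ref{lem:MC}. For $J_\hbar=J$ the classical projection $\boldsymbol\iota^*$ is the restriction to $C$, so $\pi_\red$ is the Marsden--Weinstein structure.
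\end{proof}

\appendix
\section{Homotopy Inverses of Curved Morphisms}\label{app}

We check that the standard obstruction argument of Goldman--Millson type works in the presence of curvature. For $\hbar$-adic curved DGLAs $P$ and $L$, the morphisms $P\to L$ are the Maurer--Cartan elements of the curved convolution DGLA
\[
\mathfrak c(P,L)=\hbar L\times\prod_{n\ge1}\operatorname{Hom}_{\R[[\hbar]]}(\Sym^n(P[1]),L),
\]
compare \cite{KS,ENST}. Gauge equivalent elements are homotopic. We give $\hbar^k\operatorname{Hom}(\Sym^n(P[1]),L)$ filtration degree $n+2k$. This filtration $\mathcal F$ is complete and starts in degree $1$. The differential on the associated graded is induced by the differentials of $P/\hbar$ and $L/\hbar$ alone.

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
Let $F\colon L\to L'$ be a weak equivalence. Then $F_1$ induces a quasi-isomorphism $\operatorname{gr}\mathfrak c(P,L)\to\operatorname{gr}\mathfrak c(P,L')$. We claim that every morphism $b\colon P\to L'$ is gauge equivalent to $F\circ a$ for some morphism $a\colon P\to L$.

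For $a\in\mathfrak c(P,L)^1$, let $\mathcal R(a)$ be the curvature of the twist by $a$. Suppose that $\mathcal R(a)$ and $F(a)-b$ lie in $\mathcal F^n$. For $n=1$ we can take $a=0$. Modulo $\mathcal F^{n+1}$, the Bianchi identity gives $\D\mathcal R(a)\equiv0$, and
\[
F_1\mathcal R(a)\equiv\mathcal R(F(a))\equiv\D(F(a)-b).
\]
So we have a cocycle in the acyclic cone of $\operatorname{gr}^nF_1$. Hence there are $a'$ and $z$ in $\mathcal F^n$ with $\mathcal R(a)+\D a'\equiv0$ and $F(a)-b+F_1a'+\D z\equiv0$. Replacing $a$ by $a+a'$ and $b$ by $e^z\acts b$ raises $n$ by one. The claim follows by completeness.

For $b=\id_{L'}$ we obtain $F'$ with $FF'\simeq\id$. Then $F'$ is a weak equivalence, so there is $F''$ with $F'F''\simeq\id$. It follows that $F\simeq FF'F''\simeq F''$, and thus $F'F\simeq\id$. For flat real DGLAs, omit $\hbar$ and the constant terms.
\end{proof}

\begin{remark}[Constant terms]
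Suppose that the curvature of $P$ is $\hbar\lambda$ with $\lambda\notin\hbar P$. This holds for $\sT(Y)$ and $\sD(Y)$ when $\dim G>0$. Choose an $\R[[\hbar]]$-linear form $\lambda^*$ on $P^2$ with $\lambda^*(\lambda)=1$. Given a morphism $F\colon P\to L$, let $z\in\mathfrak c(P,L)^0$ have the single component $z_1=\lambda^*(\argu)\,\hbar^{-1}F_0$. By \eqref{eq:gauge}, $e^{\pm z}$ changes the constant term of $F$ by $z_1(\hbar\lambda)=F_0$ up to sign, so one choice of sign removes it. This operation fixes morphisms without constant term, and on homotopies it commutes with evaluation at $t=0$ and $t=1$. Hence $F^\g$, $\Tred$, $\Dred$ and the homotopies in Theorem~\ref{thm:main} can all be chosen without constant terms, as in the conventions of \cite{EKS1,ENST}.
\end{remark}

\end{document}
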